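\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{tikz}

\newcommand{\fvs}{{\rm fvs}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\clm}[2]{\par\medskip\noindent{\bf Claim #1} {\em #2}\par\medskip
  \noindent{\bf Proof of Claim #1.}}
\newcommand{\done}{\hfill$\diamond$\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A short proof of the feedback vertex set bound\\
for oriented graphs with maximum degree four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An oriented graph is a digraph with no cycle of length two, and $\fvs(D)$ is the
least size of a vertex set meeting all directed cycles of $D$. Ai, Gutin, Liu, Yeo
and Zhou showed that an oriented graph $D$ with $n$ vertices, $m$ arcs and maximum
degree at most $4$ satisfies $\fvs(D)\le \frac{n+m+h}{7}$, where $h$ counts the
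components of $D$ that lie in an explicit exceptional class. The tight bound
$\fvs(D)\le\frac{3n}{7}$ follows. We give a short, self-contained proof of their
theorem, with the same exceptional class.
\end{abstract}

\section{Introduction}

We refer to \cite{BJG} for general background on digraphs. The notation needed here
is collected in the last paragraph of this section.

A {\em feedback vertex set} of a digraph $D$ is a set of vertices that meets every
directed cycle, and $\fvs(D)$ denotes the least size of such a set. Computing
$\fvs(D)$ is NP-hard \cite{Karp}, and one would like to have tight upper bounds for
sparse {\em oriented graphs} ({\em orgraphs}), that is, digraphs with no cycle of
length two.

Let $D$ be an orgraph with $n$ vertices, $m$ arcs and maximum degree $\Delta$.
Hanauer \cite{Han} proved that $\fvs(D)\le\frac n3$ if $\Delta\le3$. Ai, Gutin, Liu,
Yeo and Zhou \cite{AGLYZ} proved that $\fvs(D)\le\frac{3n}7$ if $\Delta\le4$, and
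that $\fvs(D)\le\frac n2$ if $\Delta\le5$. Most of their paper is devoted to the case
$\Delta\le 4$, which they derive from a stronger inequality, Theorem~\ref{main} below.
Their proof studies a minimal counterexample through sixteen claims, several of which
split into further cases.

We prove Theorem~\ref{main} with five short claims and no outside results. We also use
a minimal counterexample, and the saving has two sources. First, the two exceptional
digraphs on five vertices are excluded as induced subdigraphs at the very start. After
that, one argument treats every vertex of in-degree one, whatever the degrees around
it, and shows that the counterexample is $2$-regular. This replaces the case analysis
in Claims~E and~F of \cite{AGLYZ}. Second, in the $2$-regular case we show that every
$4$-cycle of the underlying graph is directed, and that every alternating path with
four arcs has adjacent ends. Shifting such a path by one step shows that these two
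facts are incompatible. So we do not have to put every arc in a triangle, to exclude
directed $4$-cycles, or to study $5$-cycles, as is done in Claims~L--O of
\cite{AGLYZ}.

Several ingredients come from \cite{AGLYZ}, besides the statement on which the
induction runs. Our guarded sets are a form of their reducible pairs, and the counts
for sets of four and six vertices correspond to their Claims~G, H, J and~K. Contraction
of an arc occurs in their Claims~E and~F, the alternating path in their Claim~P, and
the passage from five to eleven vertices in their Claim~L.

The closest later work that we know is by Dreyer \cite{Dre}. He proved that every
orgraph satisfies $\fvs(D)\le\frac{2n+m+h'}{9}$, where $h'$ counts certain components
built from the Paley tournament on seven vertices, and so confirmed the bound
$\frac{4n}7$ conjectured in \cite{AGLYZ} for $\Delta\le6$. For $2$-regular orgraphs his
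inequality gives $\frac{4n}9$, so it does not imply Theorem~\ref{main}. Like him, we
count the arcs entering and leaving an exceptional subdigraph separately. Exceptional
components formed from small blocks and bridges were used earlier for independent
sets, for instance by Heckman and Thomas \cite{HT}, and our Claim~A adapts the
familiar device of passing to an edge-critical graph.

\paragraph{Some Terminology and Notation}
Digraphs are finite and have no loops or parallel arcs. We write $uv$ or $u\to v$ for
an arc from $u$ to $v$, and $N^+(v)$, $N^-(v)$ for the sets of out- and in-neighbours
of $v$. The {\em degree} of $v$ is $|N^+(v)|+|N^-(v)|$, and $D$ is {\em $2$-regular} if
$|N^+(v)|=|N^-(v)|=2$ for all $v$. Adjacency, connectivity and components refer to the
underlying graph $UG(D)$. Cycles of $D$ are always directed, and a {\em triangle} is a
directed $3$-cycle. A cycle of $UG(D)$ that is not directed in $D$ has a {\em source}
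and a {\em sink}, that is, a vertex that is the tail, respectively the head, of both
its arcs on the cycle.

Put $w(D)=|V(D)|+|A(D)|$. A {\em boundary arc} of a set $S\subseteq V(D)$ is an arc with
exactly one end in $S$. We write $q(S)$ for the number of boundary arcs of $S$, and
$e(S)$ for the number of arcs of $D[S]$. For a subdigraph, these notions refer to its
vertex set.

\section{Oriented Graphs with $\Delta\le4$}

Let $H_1$ be a triangle. Take two triangles $xyzx$ and $abza$ that share only $z$.
Adding the arcs $bx,xa$ gives $H_2$, and adding instead the arcs $bx,ya$ gives $H_3$
(Figure~\ref{figH}). As in \cite{AGLYZ}, let $\HH$ be the smallest class that contains
$H_1,H_2,H_3$ and is closed under joining two disjoint members by one arc. Thus a
member of $\HH$ consists of $k\ge1$ disjoint induced copies of $H_1$, $H_2$ or $H_3$,
linked by $k-1$ bridges. A component of a digraph $D$ is {\em exceptional} if it lies
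in $\HH$, and $h(D)$ is the number of exceptional components.

\begin{figure}[htb]
\centering
\tikzset{v/.style={circle,draw,inner sep=0pt,minimum size=14pt,font=\small}}
\begin{tikzpicture}[>=stealth,scale=0.85]
\node[v] (x) at (-1,1) {$x$}; \node[v] (y) at (-1,-1) {$y$};
\node[v] (z) at (0.3,0) {$z$};
\foreach \s/\t in {x/y,y/z,z/x} \draw[->] (\s)--(\t);
\node at (-0.4,-1.7) {$H_1$};
\end{tikzpicture}\hspace{1.5cm}
\begin{tikzpicture}[>=stealth,scale=0.85]
\node[v] (x) at (-1.3,1) {$x$}; \node[v] (y) at (-1.3,-1) {$y$};
\node[v] (z) at (0,0) {$z$};
\node[v] (a) at (1.3,-1) {$a$}; \node[v] (b) at (1.3,1) {$b$};
\foreach \s/\t in {x/y,y/z,z/x,a/b,b/z,z/a,b/x} \draw[->] (\s)--(\t);
\draw[->] (x) to[bend right=35] (a);
\node at (0,-1.7) {$H_2$};
\end{tikzpicture}\hspace{1.5cm}
\begin{tikzpicture}[>=stealth,scale=0.85]
\node[v] (x) at (-1.3,1) {$x$}; \node[v] (y) at (-1.3,-1) {$y$};
\node[v] (z) at (0,0) {$z$};
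\node[v] (a) at (1.3,-1) {$a$}; \node[v] (b) at (1.3,1) {$b$};
\foreach \s/\t in {x/y,y/z,z/x,a/b,b/z,z/a,b/x,y/a} \draw[->] (\s)--(\t);
\node at (0,-1.7) {$H_3$};
\end{tikzpicture}
\caption{The three building blocks of $\HH$.}\label{figH}
\end{figure}

\begin{theorem}[Ai, Gutin, Liu, Yeo and Zhou \cite{AGLYZ}]\label{main}
Every orgraph $D$ with $\Delta(D)\le4$ satisfies
\[
\fvs(D)\le\frac{|V(D)|+|A(D)|+h(D)}{7}.
\]
\end{theorem}

\begin{corollary}[\cite{AGLYZ}]\label{cor}
Every orgraph $D$ with $n$ vertices and $\Delta(D)\le4$ has $\fvs(D)\le\frac{3n}7$.
\end{corollary}

\begin{proof}
Each $H_i$ has at most $2|V(H_i)|-2$ arcs, so $|A(H)|+1\le2|V(H)|$ for all $H\in\HH$.
Every other component $H$ of $D$ has $|A(H)|\le2|V(H)|$. Hence $|A(D)|+h(D)\le2n$, and
Theorem~\ref{main} applies.
\end{proof}

The example showing tightness in \cite{AGLYZ} has vertex set $\mathbb Z_7$ and arcs
$i\to i+1$ and $i\to i-2$. Each vertex lies on three of the seven triangles
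$\{i,i+1,i+2\}$, so three vertices are needed to meet them all.

The proof of Theorem~\ref{main} uses two simple facts about $\HH$, the first of which
is also in \cite{AGLYZ}.

\begin{lemma}\label{lem}
\begin{description}
\item[(a)] If $H\in\HH$, then $7\,\fvs(H)=w(H)+1$.
\item[(b)] Let the orgraph $H$ arise from two triangles that share only a vertex $z$ by
adding two arcs. If $H-z$ has a cycle, then $H$ is isomorphic to $H_2$ or $H_3$.
\end{description}
\end{lemma}

\begin{proof}
(a) We have $\fvs(H_1)=1$ and $w(H_1)=6$. In $H_2$ and $H_3$, only $z$ lies on both
$xyzx$ and $abza$, some cycle avoids $z$, and $\{y,a\}$ is a feedback vertex set. So
$\fvs=2$ and $w=13$. Both $\fvs$ and $w+1$ are additive when two disjoint digraphs are
joined by one arc.

(b) The digraph $H-z$ consists of two disjoint arcs and the two added arcs between
them, and its cycle uses both added arcs. If the cycle has length four, we get $H_3$.
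If it has length three, name the triangles $xyzx$ and $abza$ so that it contains $ab$.
It is then $abxa$ or $abya$. The first case is $H_2$, and the second becomes $H_2$ when
$y,z,x$ are renamed $z,x,y$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{main}.}
Suppose that there is a counterexample $D$, and choose one with $w(D)$ minimum. Both
sides of the inequality are additive over components, so $D$ is connected. By
Lemma~\ref{lem}(a), $D\notin\HH$. Thus $h(D)=0$ and
\begin{equation}\label{bad}
7\,\fvs(D)\ge w(D)+1 .
\end{equation}

We say that $X$ {\em guards} a nonempty set $S\subseteq V(D)$ if $X\subseteq S$ and
every cycle of $D$ that avoids $X$ avoids $S$. We usually check this one vertex at a
time: a cycle that avoids $N^-(v)$, or avoids $N^+(v)$, also avoids $v$. If $X$ guards
$S$, then $\fvs(D)\le|X|+\fvs(D-S)$. Since the theorem holds for $D-S$, and
$w(D)-w(D-S)=|S|+e(S)+q(S)$, it follows from \eqref{bad} that
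\begin{equation}\label{guard}
7|X|\ \ge\ |S|+e(S)+q(S)+1-h(D-S).
\end{equation}

\clm{A}{If $\emptyset\ne S\ne V(D)$, then no minimum feedback vertex set of $D[S]$
guards $S$.}
Let $f$ be a boundary arc of $S$. As $D$ is connected and $D\notin\HH$, we have
$h(D-f)\le1$, so $7\,\fvs(D-f)\le w(D)$ by minimality. If the claim fails for $S$, then
\[
\fvs(D)\le\fvs(D[S])+\fvs(D-S)\le\fvs(D-f),
\]
contrary to \eqref{bad}.\done

\clm{B}{Every triangle of $D$ has at least four boundary arcs, and $D$ has no induced
copy of $H_2$ or $H_3$.}
Let $S$ induce $H_1$, $H_2$ or $H_3$. Then $S\ne V(D)$. By Claim~A, for every minimum
feedback vertex set $X$ of $D[S]$, some cycle of $D-X$ meets $S$. This cycle cannot lie
inside $S$, so it both enters and leaves $S$.

For $H_1$, any one vertex can serve as $X$. Hence at least two arcs enter $S$ and at
least two leave it.

For $H_2$, take $X=\{y,a\}$. The vertices $x,z,b$ have degrees $4,4,3$ in $H_2$, so at
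most one boundary arc survives in $D-X$, a contradiction.

For $H_3$, there is no boundary arc at $z$ and at most one at each other vertex. With
$X=\{y,a\}$, the cycle must use boundary arcs at both $b$ and $x$. The one at $x$
leaves $S$, because $y$ is the only out-neighbour of $x$ in $S$. Symmetrically,
$X=\{b,x\}$ shows that the boundary arc at $a$ leaves $S$. Now the minimum feedback
vertex set $X=\{y,b\}$ of $H_3$ contains the head of every arc entering $S$, a
contradiction.\done

Let $S\subseteq V(D)$ and let $R$ be an exceptional component of $D-S$. By Claim~B, $R$
consists of triangles $T_1,\dots,T_k$ and $k-1$ arcs between them, and
\begin{equation}\label{tree}
q(R)=\sum_{i=1}^k q(T_i)-2(k-1)\ \ge\ 2k+2 .
\end{equation}
All boundary arcs of $R$ join $R$ to $S$. In particular, $h(D-S)\le q(S)/4$.

\clm{C}{$D$ is $2$-regular.}
Since $\Delta(D)\le4$ and the in-degrees and out-degrees have the same sum, it is enough
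to show that every in-degree is at least two. No vertex $x$ has in-degree zero, since
$\emptyset$ would guard $\{x\}$, contrary to Claim~A. Suppose that $N^-(x)=\{y\}$. Then
$\{y\}$ guards $S=\{x,y\}$, and \eqref{guard} gives
\begin{equation}\label{pair}
q(S)\le3+h(D-S).
\end{equation}
As $h(D-S)\le q(S)/4$, we get $q(S)\le4$.

Suppose first that $yx$ lies on no triangle. Form $D'$ from $D-x$ by adding the arcs
$yz$, $z\in N^+(x)$, that are not yet present. Then $D'$ is a connected orgraph, $y$
has degree at most $q(S)\le4$ in it, and no other degree has grown. A cycle of $D$
through $x$ passes through $y$ just before, and skipping $x$ turns it into a cycle of
$D'$. Hence $7\,\fvs(D)\le7\,\fvs(D')\le w(D')+1\le w(D)-1$, contrary to \eqref{bad}.

So there is a triangle $yxzy$. It has $q(S)-2$ boundary arcs at $S$ and at most two at
$z$, so $q(S)=4$ by Claim~B. By \eqref{pair}, $D-S$ has an exceptional component $R$.
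By \eqref{tree}, $R$ is a single triangle, and all four boundary arcs of $S$ have an end
in $R$. As $D$ is connected, $R=D-S$. Thus $D$ consists of the triangles $yxzy$ and $R$,
which share only $z$, and two more arcs. Now $w(D)=13$, so $\fvs(D)\ge2$ by \eqref{bad},
and $D-z$ has a cycle. Lemma~\ref{lem}(b) gives $D\in\HH$, a contradiction.\done

Every triangle now has exactly six boundary arcs. So $q(R)=4k+2$ in \eqref{tree}, and
$h(D-S)\le q(S)/6$ for all $S$. Substituting this and $q(S)=4|S|-2e(S)$ in
\eqref{guard}, we obtain
\begin{equation}\label{dense}
2e(S)\ \ge\ 13|S|-21|X|+3\qquad\text{whenever $X$ guards $S$.}
\end{equation}

\clm{D}{All $3$-cycles and $4$-cycles of $UG(D)$ are directed in $D$, and no two
$3$-cycles share an edge.}
Two vertices cannot guard a set of four, since by \eqref{dense} that set would span at
least seven arcs. This has three consequences.
\begin{description}
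\item[(i)] {\em Every $3$-cycle of $UG(D)$ is directed.} Otherwise there are arcs
$ab,bc,ac$, and $N^-(b)=\{a,u\}$ guards $\{a,u,b,c\}$.
\item[(ii)] {\em No $4$-cycle of $UG(D)$ has two opposite vertices each of which is a
source or a sink of it.} Otherwise the other two vertices guard all four.
\item[(iii)] {\em No two $3$-cycles of $UG(D)$ share an edge.} Both would be directed by
(i), and their other four arcs would violate (ii).
\end{description}

Suppose that a $4$-cycle $C$ of $UG(D)$ is not directed. By (ii), its arcs are
$a\to b\to c\to d$ and $a\to d$, and by (i) it has no chord. Write $N^-(b)=\{a,u\}$ and
$N^-(c)=\{b,v\}$. Then $u,v\notin V(C)$, and $u\ne v$ by (i). A cycle that avoids
$\{a,u,v\}$ avoids $b$, then $c$, then $d$. So $\{a,u,v\}$ guards
$S=\{a,b,c,d,u,v\}$, and $e(S)\ge9$ by \eqref{dense}. By (iii), each of $u,v$ has at
most two neighbours on $C$. Hence each has exactly two, and $u$ is adjacent to $v$.

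By (ii) applied to $ubcvu$, we have $v\to u$, so $N^+(v)=\{u,c\}$. By (i), $u$ is
adjacent to neither $a$ nor $c$. Its second neighbour on $C$ is therefore $d$, and
$d\to u$ because $N^-(d)=\{a,c\}$. The second neighbour of $v$ on $C$ is an
in-neighbour of $v$. But $a\to v$ violates (ii) on $abcva$, while $b\to v$ and
$d\to v$ violate (i) on $\{b,v,c\}$ and $\{d,v,u\}$, respectively.\done

Call a sequence $v_0v_1v_2v_3v_4$ {\em alternating} if, for each $i=1,2,3$, the set
$\{v_{i-1},v_{i+1}\}$ equals $N^-(v_i)$ or $N^+(v_i)$.

\clm{E}{If $v_0v_1v_2v_3v_4$ is alternating, then its five vertices are distinct and
$v_0$ is adjacent to $v_4$.}
Vertices one or two steps apart in the sequence are distinct by definition. A closest
pair of equal vertices would therefore give a $3$- or $4$-cycle of $UG(D)$ with a source
or a sink, contrary to Claim~D. For the same reason, vertices two or three steps apart
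are not adjacent.

Suppose that $v_0$ and $v_4$ are not adjacent. Then $S=\{v_0,\dots,v_4\}$ has $e(S)=4$
and $q(S)=12$, and it is guarded by $\{v_0,v_2,v_4\}$. So \eqref{guard} reads
$21\ge22-h(D-S)$, and $D-S$ has an exceptional component $R$, with $k$ triangles, say.
By Claim~D, each vertex of $S$ has at most one neighbour on each of these triangles.
Hence
\[
4k+2=q(R)\le\min\{12,\,5k\}.
\]
This forces $k=2$, and every vertex of $S$ has a neighbour on both triangles. Let
$t_1,t_2$ be these neighbours for $v_2$. One of $N^+(v_2)$, $N^-(v_2)$ is
$\{v_1,v_3\}$, so the other is $\{t_1,t_2\}$.

A cycle that avoids $X=\{t_1,t_2,v_0,v_4\}$ avoids $v_2$, and then $v_1$ and $v_3$. If
it met $R$, it would lie in $R$ and be one of the two triangles, which contain $t_1$
and $t_2$. So $X$ guards the eleven vertices of $S\cup V(R)$. By \eqref{dense} they span
at least $31$ arcs, whereas $2$-regularity allows at most $22$.\done

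Since $D$ is $2$-regular, any arc $v_0v_1$ extends to an alternating sequence
\[
v_0\to v_1\leftarrow v_2\to v_3\leftarrow v_4 .
\]
By Claim~E, $v_0$ and $v_4$ are adjacent. Reading the sequence backwards if necessary,
we may assume that $v_0\to v_4$. Write $N^+(v_4)=\{v_3,v_5\}$; then $v_5\ne v_0$, as $D$
is an orgraph. The sequence $v_1v_2v_3v_4v_5$ is alternating too, so its vertices are
distinct and $v_1$ is adjacent to $v_5$. Thus $v_0v_1v_5v_4v_0$ is a $4$-cycle of
$UG(D)$ with source $v_0$. This contradicts Claim~D and proves the theorem.\hfill$\Box$

\section{Conclusions}

We have reproved the main theorem of \cite{AGLYZ} in full. Its degree condition cannot
be relaxed without enlarging $\HH$. To see this, add to $H_2$ two vertices $c,d$ and
the arcs $ac,bc,cd,da,db$. The resulting orgraph has $\Delta=5$ and $w=20$, and it is
not in $\HH$ because it is strongly connected and has seven vertices. Two vertices
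meeting the triangles $xyzx$, $acda$ and $bcdb$ must include $c$ or $d$, and so they
miss a cycle of $H_2$. Hence $\fvs\ge3>\frac{20}7$.

The other three bounds of \cite{AGLYZ}, for digraphs with $\Delta\le4$ and for orgraphs
and digraphs with $\Delta\le5$, do not depend on Theorem~\ref{main} and already have
short proofs there. It would be interesting to know whether every connected orgraph
satisfies $7\,\fvs(D)\le w(D)+1$, with no condition on the degrees.

\end{document}
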